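\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\Tloc}{\mathbf T_{\textup{loc}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Local $Tb$ Theorem: A Short Proof]{The Local $Tb$ Theorem under the
Duality Assumption: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B20; Secondary: 60G42}
\keywords{Local $Tb$ theorem, corona, stopping cubes, bounded martingale}

\begin{document}

\begin{abstract}
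We give a short proof of the local $Tb$ theorem on $\mathbf R^n$ for accretive
systems whose exponents satisfy $1/p_1+1/p_2\le1$. After the usual stopping
time, the bilinear form is expanded one dyadic generation at a time. The
resulting series converges absolutely. It is controlled by the squared
increments of a single bounded family of averages, which is a martingale away
from the stopping cubes. For all these exponents, orthogonality in $L^2$
therefore replaces the martingale transform inequalities. The proof needs no
random grids, no absorption and no perfect dyadic model.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the local $Tb$ theorem for singular integrals on
$\mathbf R^n$. Results of this kind begin with Christ \cite{Ch}. They replace
the constant function in the $T1$ theorem of David and Journ\'e \cite{DJ} by a
family of test functions, one for each cube, of which only an average and
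some local integrability are known. Applications are surveyed in \cite{Ho2}.
Our purpose is to prove the version with dual exponents,
Theorem~\ref{t.main}, by an elementary argument.

By a \emph{Calder\'on--Zygmund operator} we mean a bounded linear operator $T$
on $L^2(\mathbf R^n)$, with norm denoted by $\mathbf T$, such that
$Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f$. Here, for some $\eta>0$,
\begin{align}
\label{e.size}
|K(x,y)|&\le |x-y|^{-n},\\
\label{e.smooth}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|&\le \frac{|x-x'|^\eta}{|x-y|^{n+\eta}},
\end{align}
whenever $x\ne y$ and $|x-x'|<\frac12|x-y|$.

\begin{definition}
Let $1<p<\infty$. Functions $b_Q$, indexed by the cubes of $\mathbf R^n$, form
a \emph{$p$-accretive system with constant $\mathbf A>1$} if each $b_Q$
vanishes off $Q$, has integral $|Q|$, and satisfies
$\|b_Q\|_p\le\mathbf A|Q|^{1/p}$.
\end{definition}

Write $p'=p/(p-1)$.

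\begin{theorem}\label{t.main}
Let $1<p_1,p_2<\infty$ and $1/p_1+1/p_2\le1$. Let $T$ be a
Calder\'on--Zygmund operator, and for $j=1,2$ let $\{b^j_Q\}$ be a
$p_j$-accretive system with constant $\mathbf A$. If
\[
\int_Q|Tb^1_Q|^{p_2'}\le \Tloc^{p_2'}|Q|
\qquad\text{and}\qquad
\int_Q|T^*b^2_Q|^{p_1'}\le \Tloc^{p_1'}|Q|
\]
for every cube $Q$, then
$\mathbf T\lesssim_{n,\eta,p_1,p_2,\mathbf A}1+\Tloc$.
\end{theorem}

For perfect dyadic operators this is due to Auscher, Hofmann, Muscalu, Tao and
Thiele \cite{AHMTT}, with no relation between the exponents. Hofmann
\cite{Ho1} carried their argument over to standard kernels, assuming slightly
more integrability. Theorem~\ref{t.main} was first proved by Auscher and Yang
\cite{AY}, who split $T$ into a perfect dyadic operator and an operator
bounded on every $L^p$, and then invoke \cite{AHMTT}. Direct proofs were given
by Auscher and Routin \cite{AR}, and by Lacey and V\"ah\"akangas \cite{LV2},
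whose formulation we have adopted. Both depend on $L^p$ bounds for transforms
of twisted martingale differences, as does the treatment of the perfect case
in \cite{LV1}. The proof in \cite{LV2} also uses random grids, a perturbed
corona and absorption. Hyt\"onen and Nazarov \cite{HN} reach all exponents
when the testing is over $2Q$, by means of suppressed operators, and Merlo,
Mourgoglou and Puliatti \cite{MMP} have recently obtained such results for
non-doubling measures on metric spaces. We do not address these extensions.

The earlier proof closest to ours is that of Auscher and Routin. Like them, we
combine the adapted martingale differences of \cite{CJS,NTV} with the
expansion of Beylkin--Coifman--Rokhlin \cite{BCR} and Figiel \cite{Fi}, and
with Hardy's inequality. The stopping rules and the idea of
Lemma~\ref{l.weak} come from \cite{AHMTT,Ho1}. Our contribution is the way the
expansion is summed. It requires no $L^p$ estimate for a martingale transform,
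a square function or a dyadic shift. Apart from classical
Calder\'on--Zygmund theory, everything is proved below.

\subsection*{Outline of the proof}
It is enough to estimate $\av{Tf_1,f_2}$ for bounded functions on a cube
$Q^0$. A stopping time assigns to each dyadic subcube $Q$ two test functions
$\beta^1_Q,\beta^2_Q$, which change only on a sparse family of cubes. We
replace $f_j$ on each $Q$ of a given generation by the multiple of $\beta^j_Q$
that has the same average, and we telescope over the generations.

The main point is that the test functions are rough, but the averages that
enter the expansion are bounded. This applies to the averages of $f_j$ and
$\beta^j_Q$. By H\"older's inequality it also applies to those of the
\emph{products} $\beta^2_Q\,T\beta^1_Q$ and $\beta^1_Q\,T^*\beta^2_Q$. Away
from the stopping cubes these six averages form a bounded martingale, so its
increments $\alpha_Q$ satisfy $\sum\alpha_Q^2|Q|\lesssim|Q^0|$, whatever the
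exponents are.

The paraproduct term of $Q$, which is the main term, is then at most a
constant times $\alpha_Q^2|Q|$. The diagonal terms obey a similar bound. The
remaining error compares two cubes of equal size. We bound it by summing
$\alpha$ along the path that joins them in the dyadic tree, and we use the
fact that few pairs of nearby cubes are separated by the boundary of a much
larger cube.

\subsection*{Notation}
The side length of a cube is $\ell Q$, and distances are taken in the supremum
norm. We write $\av{\phi}_Q=|Q|^{-1}\int_Q\phi$ and
$\|\phi\|_{r,Q}=\av{|\phi|^r}_Q^{1/r}$, and $M$ is the Hardy--Littlewood
maximal operator. The pairing $\av{\phi,\psi}=\int\phi\psi$ is bilinear and
$T^*$ is the transpose; for the Hilbert space adjoint, conjugate $b^2_Q$. We
put $T^1=T$ and $T^2=T^*$, and always $\{i,j\}=\{1,2\}$. The duality assumption
reads $p_i'\le p_j$. Implied constants depend only on
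$n,\eta,p_1,p_2,\mathbf A$.

As is classical, $T$ and $T^*$ are bounded on $L^r$ for $1<r<\infty$, and the
kernel representation persists for compactly supported functions in $L^r$. We
use this only to define the pairings below and to pass to one limit.

\section{The Corona}\label{s.corona}

We start from a classical criterion. \emph{If $|\av{Tf_1,f_2}|\le B|Q|$ for
all cubes $Q$ and all functions with $|f_1|,|f_2|\le\one_Q$, then
$\mathbf T\lesssim1+B$.} This is a weak form of the $T1$ theorem \cite{DJ},
and it is more elementary. Splitting a bounded function at $3Q$ shows that $T$
and $T^*$ map $L^\infty$ to $BMO$ with norm $\lesssim1+B$. Hence $T$ also maps
$H^1$ to $L^1$, and one interpolates; see \cite[Chapter 4]{Jo}.

Dividing $T$ by $1+\Tloc$ preserves \eqref{e.size} and \eqref{e.smooth}, and
so does decreasing $\eta$. We may therefore assume that $\Tloc\le1$ and
$0<\eta<1$, and Theorem~\ref{t.main} follows from the next lemma.

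\begin{lemma}\label{l.main}
If $Q^0$ is a cube and $|f_1|,|f_2|\le\one_{Q^0}$, then
$|\av{Tf_1,f_2}|\lesssim|Q^0|$.
\end{lemma}

Fix $Q^0,f_1,f_2$. Let $\mathcal D_k$ consist of the dyadic subcubes of $Q^0$
with side $2^{-k}\ell Q^0$. From now on all cubes belong to
$\mathcal D=\bigcup_{k\ge0}\mathcal D_k$. The children of $Q$ form the set
$\ch(Q)$, and $\widehat R$ is the parent of $R\ne Q^0$. We write $P\sim Q$ if
$\ell P=\ell Q$, and in that case we put
\[
\omega(P,Q):=\Bigl(1+\frac{\dist(P,Q)}{\ell Q}\Bigr)^{-n-\eta}.
\]
This weight is symmetric, $\omega(Q,Q)=1$, and
$\sum_{P:\,P\sim Q}\omega(P,Q)\lesssim1$.

\subsection{The Stopping Cubes}
For $\phi\in L^{p_j}(Q^0)$ define the seminorms
\[
N^j_Q(\phi):=\|T^j\phi\|_{p_i',Q}
+\sum_{P:\,P\sim Q}\omega(P,Q)\|\phi\|_{p_j,P}.
\]
By hypothesis, $N^j_Q(b^j_Q)\le1+\mathbf A$. A normalized norm over a child is
at most $2^n$ times the one over its parent, and
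$\omega(P,R)\le\omega(\widehat P,\widehat R)$. Hence
\begin{equation}\label{e.child}
N^j_R(\phi)\lesssim N^j_Q(\phi),\qquad R\in\ch(Q).
\end{equation}

Let $\Lambda\ge1+\mathbf A$ be a constant, to be fixed in
Lemma~\ref{l.sparse}. For $j=1,2$ we define cubes $\pi^jQ\supset Q$ from the
top down, starting with $\pi^jQ^0=Q^0$. Given $R\in\ch(Q)$ and $S=\pi^jQ$, set
$\pi^jR=S$ if
\begin{equation}\label{e.test}
|\av{b^j_S}_R|\ge\tfrac12\qquad\text{and}\qquad N^j_R(b^j_S)\le\Lambda,
\end{equation}
and set $\pi^jR=R$ otherwise. The \emph{stopping cubes} are the members of
$\mathcal S^j:=\{S:\pi^jS=S\}$. Thus $\pi^jQ$ is the smallest member of
$\mathcal S^j$ containing $Q$. The \emph{$\mathcal S^j$-children} of $S$ are
the maximal members of $\mathcal S^j$ strictly inside $S$. With
$\beta^j_Q:=b^j_{\pi^jQ}$, we have
\begin{equation}\label{e.beta}
|\av{\beta^j_Q}_Q|\ge\tfrac12\qquad\text{and}\qquad
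N^j_Q(\beta^j_Q)\le\Lambda\qquad\text{for every }Q\in\mathcal D.
\end{equation}
Note that $\beta^j_Q$ is supported on $\pi^jQ$; we do not cut it off to $Q$.

\begin{lemma}\label{l.sparse}
For a suitable $\Lambda\lesssim1$, we have
$\sum_{S\in\mathcal S^j}|S|\lesssim|Q^0|$ for $j=1,2$.
\end{lemma}

\begin{proof}
Fix $S\in\mathcal S^j$ and write $b=b^j_S$. Let $E$ be the union of the
$\mathcal S^j$-children of $S$ that fail the first condition in
\eqref{e.test}, and let $E'$ be the union of the others. Then
\[
|S|=\int_Eb+\int_{S\setminus E}b
\le\tfrac12|S|+\mathbf A|S|^{1/p_j}|S\setminus E|^{1/p_j'},
\]
so $|S\setminus E|\ge2\tau|S|$, where $2\tau=(2\mathbf A)^{-p_j'}$. Next, for
$x\in R\subset S$,
\[
\sum_{P:\,P\sim R}\omega(P,R)\av{|b|^{p_j}}_P
\lesssim\int\frac{(\ell R)^\eta\,|b(y)|^{p_j}}{(\ell R+|x-y|)^{n+\eta}}\,dy
\lesssim M(|b|^{p_j})(x).
\]
By H\"older's inequality, it follows that
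\[
N^j_R(b)\lesssim M(\one_S|T^jb|^{p_i'})(x)^{1/p_i'}+M(|b|^{p_j})(x)^{1/p_j}.
\]
The weak $(1,1)$ inequality for $M$ now gives $|E'|\lesssim\Lambda^{-1}|S|$,
and we fix $\Lambda$ so that $|E'|\le\tau|S|$. The $\mathcal S^j$-children of
$S$ then have total measure at most $(1-\tau)|S|$. Sum the geometric series.
\end{proof}

\subsection{A Bounded Martingale}
To each cube $Q$ attach the vector
\[
m_Q:=\Bigl(\av{f_j}_Q,\ \av{\beta^j_Q}_Q,\
\av{\beta^i_Q\,T^j\beta^j_Q}_Q\Bigr)_{j=1,2}\in\mathbf C^6,
\]
whose Euclidean norm is written $|m_Q|$. By \eqref{e.beta} and H\"older's
inequality with exponents $p_i,p_i'$, we have $|m_Q|\lesssim1$. Call $Q$
\emph{exceptional} if it has a child in $\mathcal S^1\cup\mathcal S^2$, and
\emph{regular} otherwise. If $Q$ is regular, then $\beta^j_R=\beta^j_Q$ for
$j=1,2$ and all $R\in\ch(Q)$, so $m_Q$ is the mean of the vectors $m_R$.
Define
\[
\alpha_Q:=
\begin{cases}
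\max_{R\in\ch(Q)}|m_R-m_Q|&\text{if $Q$ is regular},\\
1&\text{if $Q$ is exceptional}.
\end{cases}
\]
In both cases, $|m_R-m_Q|\lesssim\alpha_Q\lesssim1$ for $R\in\ch(Q)$.

\begin{lemma}\label{l.energy}
We have $\sum_{Q}\alpha_Q^2|Q|\lesssim|Q^0|$.
\end{lemma}

\begin{proof}
Put $e_Q=\sum_{R\in\ch(Q)}|m_R|^2|R|-|m_Q|^2|Q|$. For regular $Q$,
\[
e_Q=\sum_{R\in\ch(Q)}|m_R-m_Q|^2|R|\ge2^{-n}\alpha_Q^2|Q|.
\]
For exceptional $Q$ the same lower bound holds up to an error $O(|Q|)$, and
these errors sum to $O(|Q^0|)$ by Lemma~\ref{l.sparse}. Finally, the sum of
$e_Q$ over $\mathcal D_0\cup\dots\cup\mathcal D_{k-1}$ telescopes, and is at
most $\sum_{R\in\mathcal D_k}|m_R|^2|R|\lesssim|Q^0|$.
\end{proof}

\subsection{The Expansion of $f_j$}
Let $g^j_Q$ be the multiple of $\beta^j_Q$ that has the same average on $Q$ as
$f_j$:
\[
g^j_Q:=u^j_Q\,\beta^j_Q,\qquad
u^j_Q:=\frac{\av{f_j}_Q}{\av{\beta^j_Q}_Q},\qquad |u^j_Q|\le2.
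\]
The approximations to $f_j$ and their differences are
\[
F^j_k:=\sum_{Q\in\mathcal D_k}g^j_Q\one_Q,\qquad
\Delta^j_Q:=\sum_{R\in\ch(Q)}(g^j_R-g^j_Q)\one_R.
\]
The function $\Delta^j_Q$ is supported on $Q$ and has integral zero, and
\[
D^j_k:=F^j_{k+1}-F^j_k=\sum_{Q\in\mathcal D_k}\Delta^j_Q.
\]

\begin{lemma}\label{l.expansion}
We have $F^j_k\to f_j$ in $L^{p_j}$. Moreover, for $R\in\ch(Q)$,
\begin{equation}\label{e.increment}
|u^j_R-u^j_Q|+N^j_R(g^j_R-g^j_Q)+\|\Delta^j_Q\|_{p_j,Q}\lesssim\alpha_Q.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l.sparse}, almost every $x\in Q^0$ lies in a smallest cube
$S\in\mathcal S^j$. Then $\beta^j_Q=b^j_S$ for all small $Q\ni x$. Lebesgue's
differentiation theorem and \eqref{e.beta} show, for almost every such $x$,
that $|b^j_S(x)|\ge\frac12$ and $F^j_k(x)\to f_j(x)$. The convergence is
dominated, since
$|F^j_k|^{p_j}\le2^{p_j}\sum_{S\in\mathcal S^j}|b^j_S|^{p_j}$, which is
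integrable by Lemma~\ref{l.sparse}.

The number $u^j_Q$ is a quotient of two entries of the bounded vector $m_Q$,
with denominator at least $\frac12$ in modulus. Thus
$|u^j_R-u^j_Q|\lesssim|m_R-m_Q|\lesssim\alpha_Q$. If $Q$ is regular, then
$g^j_R-g^j_Q=(u^j_R-u^j_Q)\beta^j_R$, and \eqref{e.beta} bounds the second
term in \eqref{e.increment}. If $Q$ is exceptional, that term is
$\lesssim1=\alpha_Q$ by \eqref{e.beta} and \eqref{e.child}. The bound for the
third term follows, because $\|\phi\|_{p_j,R}\le N^j_R(\phi)$.
\end{proof}

\section{Three Inequalities}\label{s.inequalities}

The first two inequalities are standard, and we include their proofs. The
third is purely geometric.

\subsection{Disjoint Cubes}

\begin{lemma}\label{l.off}
Let $P\sim Q$ be distinct, $\phi\in L^{p_1}(P)$ and $\psi\in L^{p_2}(Q)$. If
$\dist(P,Q)=0$, or if $\int\psi=0$, then
\[
|\av{T\phi,\psi}|\lesssim\omega(P,Q)\,\|\phi\|_{p_1,P}\|\psi\|_{p_2,Q}\,|Q|.
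\]
\end{lemma}

\begin{proof}
If $\dist(P,Q)>0$, then $\dist(P,Q)\ge\ell Q$ and $\int\psi=0$. We may
subtract $K(x_Q,y)$ from the kernel, where $x_Q$ is the center of $Q$. By
\eqref{e.smooth}, the difference is $\lesssim\omega(P,Q)/|P|$ on $Q\times P$,
which proves the claim.

If $\dist(P,Q)=0$, the claim follows from \eqref{e.size}, the relation
$p_1'\le p_2$, and Hardy's inequality
\[
\int_Q\int_P\frac{|\phi(y)\psi(x)|}{|x-y|^n}\,dy\,dx
\lesssim\|\phi\|_{p_1}\|\psi\|_{p_1'}.
\]
To prove the latter, let $\delta$ be the distance to a coordinate hyperplane
that separates $P$ from $Q$. For $0<s<1$ and $x\in Q$, integrating first along
the hyperplane gives
\[
\int_P\frac{\delta(y)^{-s}}{|x-y|^n}\,dy
\lesssim\int_0^\infty\frac{t^{-s}}{t+\delta(x)}\,dt=c_s\,\delta(x)^{-s}.
\]
The same holds with $P$ and $Q$ interchanged. Now apply Schur's test with the
function $\delta^{-1/(p_1p_1')}$.
\end{proof}

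\subsection{Weak Boundedness}

\begin{lemma}\label{l.weak}
If $\phi\in L^{p_1}(Q^0)$ and $\psi\in L^{p_2}(R)$, then
\[
|\av{T(\phi\one_R),\psi}|\lesssim N^1_R(\phi)\,\|\psi\|_{p_2,R}\,|R|.
\]
\end{lemma}

\begin{proof}
The function $\psi_0=\psi-\av{\psi}_R\,b^2_R$ is supported on $R$, has
integral zero, and satisfies $\|\psi_0\|_{p_2,R}\lesssim\|\psi\|_{p_2,R}$. We
have
\[
\av{T(\phi\one_R),\psi}
=\av{\psi}_R\av{\phi\one_R,T^*b^2_R}+\av{T\phi,\psi_0}
-\sum_{\substack{P:\,P\sim R\\P\ne R}}\av{T(\phi\one_P),\psi_0}.
\]
Apply H\"older's inequality to the first two terms, using
$\|T^*b^2_R\|_{p_1',R}\le1$, and apply Lemma~\ref{l.off} to the sum.
\end{proof}

\subsection{Pairs Separated by a Boundary}
For a cube $R$ and an integer $s\ge0$, let
\[
\mathcal P_s(R):=\{(P,Q)\;:\;P\subset R,\ Q\not\subset R,\
\ell P=\ell Q=2^{-s}\ell R\}.
\]

\begin{lemma}\label{l.boundary}
For $\phi\in L^{p_1}(R)$,
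\begin{align}
\label{e.boundary}
\sum_{(P,Q)\in\mathcal P_s(R)}\omega(P,Q)\,|P|&\lesssim2^{-s\eta}|R|,\\
\label{e.boundaryp}
\sum_{(P,Q)\in\mathcal P_s(R)}\omega(P,Q)\,\|\phi\|_{p_1,P}\,|P|
&\lesssim2^{-s\eta/p_1'}\|\phi\|_{p_1,R}\,|R|.
\end{align}
\end{lemma}

\begin{proof}
Put $\ell=2^{-s}\ell R$. Since $|x-y|\le2\ell+\dist(P,Q)$ on $Q\times P$, we
have $\omega(P,Q)|P|\lesssim\ell^\eta\int_P\int_Q|x-y|^{-n-\eta}\,dx\,dy$. As
$\eta<1$, the first sum is therefore dominated by
\[
\ell^\eta\int_R\int_{\mathbf R^n\setminus R}\frac{dx\,dy}{|x-y|^{n+\eta}}
\lesssim\ell^\eta\int_R\frac{dy}{\dist(y,\partial R)^\eta}
\lesssim2^{-s\eta}|R|.
\]
For the second sum, use H\"older's inequality with the weights
$\omega(P,Q)|P|$. One factor is controlled by \eqref{e.boundary}, and the
other by
\[
\sum_{(P,Q)\in\mathcal P_s(R)}\omega(P,Q)\int_P|\phi|^{p_1}
\lesssim\int_R|\phi|^{p_1}.\qedhere
\]
\end{proof}

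\section{The Inner Product and the Paraproduct Term}\label{s.inner}

We now prove Lemma~\ref{l.main}. Since $T$ is continuous on $L^{p_1}$ and
$p_1'\le p_2$, Lemma~\ref{l.expansion} gives
$\av{TF^1_k,F^2_k}\to\av{Tf_1,f_2}$. Telescoping,
\[
\av{Tf_1,f_2}=\av{TF^1_0,F^2_0}
+\sum_{k\ge0}\bigl\{\av{TF^1_k,D^2_k}+\av{D^1_k,T^*F^2_k}
+\av{TD^1_k,D^2_k}\bigr\}.
\]
The initial term is at most $\mathbf A|Q^0|$ in modulus, because
$F^j_0=\av{f_j}_{Q^0}b^j_{Q^0}$. The hypotheses and the construction in
\S\ref{s.corona} are symmetric in the indices $1$ and $2$. So the second term
in braces is handled exactly as the first, and we omit it.

In the first term we have $D^2_k=\sum_{Q\in\mathcal D_k}\Delta^2_Q$. When
pairing with $\Delta^2_Q$, write
\[
F^1_k=g^1_Q+\sum_{\substack{P:\,P\sim Q\\P\ne Q}}(g^1_P-g^1_Q)\one_P.
\]
It thus suffices to bound each of the following sums by a multiple of $|Q^0|$:
\begin{align*}
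B^{\textup{para}}&:=\sum_Q|\av{Tg^1_Q,\Delta^2_Q}|,\\
B^{\textup{error}}&:=\sum_{P\sim Q,\ P\ne Q}
|\av{T((g^1_P-g^1_Q)\one_P),\Delta^2_Q}|,\\
B^{\textup{diag}}&:=\sum_{P\sim Q}|\av{T\Delta^1_P,\Delta^2_Q}|.
\end{align*}

\subsection{The Paraproduct Term}
By Lemma~\ref{l.energy} and $|u^1_Q|\le2$, the bound for $B^{\textup{para}}$
follows from
\begin{equation}\label{e.para}
|\av{T\beta^1_Q,\Delta^2_Q}|\lesssim\alpha_Q^2|Q|.
\end{equation}
If $Q$ is exceptional, then $\alpha_Q=1$, and \eqref{e.para} is H\"older's
inequality together with \eqref{e.beta} and \eqref{e.increment}. Let $Q$ be
regular, and consider the adapted averages
\[
z_P:=\frac{\av{\beta^2_P\,T\beta^1_P}_P}{\av{\beta^2_P}_P},
\qquad P\in\mathcal D.
\]
Like $u^j_P$, these are quotients of entries of $m_P$. Hence
$|z_R-z_Q|\lesssim\alpha_Q$ for $R\in\ch(Q)$. Since $\int\Delta^2_Q=0$, and
the test functions do not change from $Q$ to its children,
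\begin{align*}
\av{T\beta^1_Q,\Delta^2_Q}
&=\av{T\beta^1_Q-z_Q,\Delta^2_Q}\\
&=\sum_{R\in\ch(Q)}(u^2_R-u^2_Q)\int_R\beta^2_R\,(T\beta^1_R-z_Q)\\
&=\sum_{R\in\ch(Q)}(u^2_R-u^2_Q)(z_R-z_Q)\av{\beta^2_R}_R\,|R|.
\end{align*}
Both differences are $O(\alpha_Q)$ and the average is bounded. This proves
\eqref{e.para}.

\section{The Remaining Terms}\label{s.remaining}

\subsection{The Error Term}
Here we drop the index $1$ from $p_1,g^1,u^1,\beta^1,\pi^1,\mathcal S^1$. For
$P\sim Q$, say that a cube $R$ \emph{separates} $P$ and $Q$ if it contains
exactly one of them. Put
\[
d(P,Q):=\sum_{R\text{ separates }P\text{ and }Q}\alpha_{\widehat R}.
\]
Passing from $P$ and from $Q$ up to their smallest common ancestor, we see
from \eqref{e.increment} that $|u_P-u_Q|\lesssim d(P,Q)$. We claim that
\begin{equation}\label{e.compare}
\|g_P-g_Q\|_{p,P}\lesssim d(P,Q)
+\one_{\{\pi P\ne\pi Q\}}\|\beta_Q\|_{p,P}.
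\end{equation}
If $\pi P=\pi Q$, then $g_P-g_Q=(u_P-u_Q)\beta_P$, and \eqref{e.beta} applies.
If $\pi P\ne\pi Q$, then one of these two stopping cubes separates $P$ and
$Q$. Its parent is exceptional, so $d(P,Q)\ge1$. Now \eqref{e.compare} follows
from $\|g_P\|_{p,P}\lesssim1$ and $|g_Q|\le2|\beta_Q|$.

By Lemma~\ref{l.off} and \eqref{e.increment}, the summand in
$B^{\textup{error}}$ is dominated by
$\omega(P,Q)\,\alpha_Q\|g_P-g_Q\|_{p,P}|P|$. Insert \eqref{e.compare}, and use
$\alpha_Qd\le\alpha_Q^2+d^2$ and $\alpha_Q\lesssim1$. The result is
\begin{align*}
B^{\textup{error}}\lesssim\sum_Q\alpha_Q^2|Q|
&+\sum_{P\sim Q}\omega(P,Q)\,d(P,Q)^2|P|\\
&+\sum_{\substack{P\sim Q\\\pi P\ne\pi Q}}
\omega(P,Q)\,\|\beta_Q\|_{p,P}|P|.
\end{align*}
The first sum is bounded by Lemma~\ref{l.energy}.

In the second sum, the cubes that separate $P$ and $Q$ have side at least
$\ell P$, and there are at most two of each size. The Cauchy--Schwarz
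inequality gives
\[
d(P,Q)^2\lesssim\sum_{R\text{ separates }P\text{ and }Q}
(\ell R/\ell P)^{\eta/2}\,\alpha_{\widehat R}^2.
\]
By symmetry in $P$ and $Q$, \eqref{e.boundary} and Lemma~\ref{l.energy}, the
second sum is dominated by
\[
\sum_{R\ne Q^0}\alpha_{\widehat R}^2\sum_{s\ge0}2^{s\eta/2}
\sum_{(P,Q)\in\mathcal P_s(R)}\omega(P,Q)|P|
\lesssim\sum_{R\ne Q^0}\alpha_{\widehat R}^2|R|\lesssim|Q^0|.
\]

In the third sum, a term vanishes unless $P\subset\pi Q$. Since
$\pi P\ne\pi Q$, the cube $P$ then lies in an $\mathcal S$-child $R$ of
$\pi Q$. We have $Q\not\subset R$ and $\beta_Q=\beta_{\widehat R}$. By
\eqref{e.boundaryp}, the third sum is at most
\[
\sum_{\substack{R\in\mathcal S\\R\ne Q^0}}\ \sum_{s\ge0}\
\sum_{(P,Q)\in\mathcal P_s(R)}\omega(P,Q)\|\beta_{\widehat R}\|_{p,P}|P|
\lesssim\sum_{\substack{R\in\mathcal S\\R\ne Q^0}}
\|\beta_{\widehat R}\|_{p,R}\,|R|.
\]
This is $\lesssim|Q^0|$, by \eqref{e.beta}, \eqref{e.child} and
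Lemma~\ref{l.sparse}. Hence $B^{\textup{error}}\lesssim|Q^0|$.

\subsection{The Diagonal Term}
We claim that, for $P\sim Q$,
\begin{equation}\label{e.diag}
|\av{T\Delta^1_P,\Delta^2_Q}|\lesssim\omega(P,Q)\,\alpha_P\alpha_Q\,|Q|.
\end{equation}
For $P\ne Q$, this is Lemma~\ref{l.off} together with \eqref{e.increment}. For
$P=Q$, write
\[
\av{T\Delta^1_Q,\Delta^2_Q}=\sum_{R,R'\in\ch(Q)}
\av{T((g^1_R-g^1_Q)\one_R),\one_{R'}\Delta^2_Q}.
\]
Any two children of $Q$ touch, so Lemma~\ref{l.off} applies when $R\ne R'$,
and Lemma~\ref{l.weak} applies when $R=R'$. In either case the summand is
dominated by $N^1_R(g^1_R-g^1_Q)\|\Delta^2_Q\|_{p_2,Q}|Q|$, which is
$\lesssim\alpha_Q^2|Q|$ by \eqref{e.increment}. This proves \eqref{e.diag}.

Since $\alpha_P\alpha_Q\le\alpha_P^2+\alpha_Q^2$, we conclude from
\eqref{e.diag} and Lemma~\ref{l.energy} that
\[
B^{\textup{diag}}\lesssim\sum_Q\alpha_Q^2|Q|\lesssim|Q^0|.
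\]
Lemma~\ref{l.main} is proved, and with it Theorem~\ref{t.main}. \qed

\end{document}
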